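\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nothing}[thm]{}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\hh}{\widehat h}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\langle k\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{An index theorem for divisors on general complete intersections}
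\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Our aim is to extend the index theorems of Mumford and Bott from homogeneous varieties to the general complete intersections of large degree that they contain.

Let $L$ be a divisor on a complex projective variety $X$ of dimension $d$. Write $c(L)$ for the largest $i$ such that $h^i(X,mL')$ grows like $m^d$ for some $\Q$-divisors $L'$ arbitrarily close to $L$. De Fernex, K\"uronya and Lazarsfeld \cite{dFKL} proved that $c(L)=0$ if and only if $L$ is ample, and they asked whether this largest degree can in general be read off from geometry. They bounded it from above by restricting $L$ to hyperplane sections (see also \cite{Kur2}). Their bound is not sharp, and Totaro \cite{Tot} showed that the natural analogue of Kleiman's criterion fails.

On an abelian variety or a flag variety there is a classical answer. If $(L^d)\ne0$ and $H$ is ample, then large multiples of $L$ have cohomology in a single degree, namely the number of positive roots of the polynomial $\big((L+tH)^d\big)$ (\cite[\S16]{Mum}, \cite{Bott}; cf.\ \cite{Gri}). Motivated by a conjecture of Bogomolov, Burr \cite{Burr} looked for similar behavior on general members of families. He showed that on a very general hypersurface of bidegree $(k,k)$ in $\PP^n\times\PP^n$, each divisor has at most one cohomology group of maximal growth. Statements of this kind cannot be had by restricting cohomology from the ambient variety, since already the ample cone can grow when one passes to a hypersurface \cite{HLW}, \cite{Ott2}.

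We treat all homogeneous varieties, in any codimension. Let $Y$ be a smooth projective variety of dimension $d+r$, where $d,r\ge1$, and fix very ample divisors $A_1,\dots,A_r$ on $Y$. A \emph{complete intersection of multidegree} $k=(k_1,\dots,k_r)$ is a $d$-dimensional intersection $X=D_1\cap\dots\cap D_r$ with $D_j\in|k_jA_j|$. Up to the factor $\kk=k_1\cdots k_r$, the intersection form of $X$ is
\[
P(\xi)\ =\ \big(\xi^d\cdot A_1\cdots A_r\big),\qquad \xi\in N^1(Y)_\R .
\]
If $Y$ is homogeneous and $H$ is ample, then all roots of $P(\xi+tH)$ are real. When $P(\xi)\neq0$, the number of positive roots does not depend on $H$, and we call it the \emph{index} $\ind(\xi)$.

\begin{theoremalpha}\label{A}
Assume that $Y$ is homogeneous. Let $\Sigma\subseteq N^1(Y)_\R$ be any closed cone, not necessarily convex, that meets the hypersurface $\{P=0\}$ only at the origin. There is an integer $k_0$ such that the following holds for a general complete intersection $X$ of any multidegree with all $k_j\ge k_0$. Let $L$ be a divisor on $Y$ with class in $\Sigma\setminus\{0\}$.
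\begin{enumerate}
\item[(i)] The restriction $L|_X$ is $q$-ample if and only if $q\ge\ind(L)$, and
\[ c(L|_X)\ =\ \ind(L). \]
\item[(ii)] With the exception of finitely many numerical classes of $L$,
\[ H^i\big(X,\OO_X(L)\big)\ne0\quad\Longleftrightarrow\quad i=\ind(L). \]
\end{enumerate}
\end{theoremalpha}

\noindent The definition of $q$-ampleness is recalled in \ref{qample}. For $d\ge3$ every line bundle on $X$ comes from $Y$, by the Lefschetz theorem. So for large degrees, all but an arbitrarily small proportion of the classes in $N^1(X)$ have exactly one nonzero cohomology group. If $Y$ is abelian and all the $A_j$ equal $A$, the rule is Mumford's, with the Hilbert polynomial $\chi(Y,L+tA)$ replaced by its $r$-th derivative.

In terms of the asymptotic cohomological functions $\hh^i$ of \cite{Kur1}, one obtains a formula valid for all classes.

\begin{corollaryalpha}\label{B}
Assume that $Y$ is homogeneous, and let $X_k$ be a very general complete intersection of multidegree $k$. As $\min k_j\to\infty$,
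\[
\frac{\hh^i(X_k,\xi)}{\kk}\ \longrightarrow\
\begin{cases} |P(\xi)| & \text{if } P(\xi)\ne0 \text{ and } \ind(\xi)=i,\\ 0&\text{otherwise,}\end{cases}
\]
uniformly on compact subsets of $N^1(Y)_\R$.
\end{corollaryalpha}

Both statements come from a Lefschetz theorem that needs no hypothesis on $Y$. Recall that a $(1,1)$-class on a $d$-fold is \emph{$q$-positive} if it contains a smooth form with at least $d-q$ positive eigenvalues at every point.

\begin{theoremalpha}\label{C}
Let $Y$ be any smooth projective variety of dimension $d+r$, let $\xi\in H^{1,1}(Y,\R)$, and let $0\le q<d$. The following are equivalent.
\begin{enumerate}
\item[(a)] There are K\"ahler forms $\omega_j\in c_1(A_j)$ and a smooth form $\alpha\in\xi$ such that, at every point of $Y$, the polynomial
\[ t\ \longmapsto\ (\alpha+t\omega_1)^d\wedge\omega_1\wedge\dots\wedge\omega_r \]
has at most $q$ roots in $[0,\infty)$.
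\item[(b)] The class $\xi$ is $q$-positive on some smooth complete intersection of some multidegree.
\end{enumerate}
If they hold for $\xi=c_1(L)$, then there is an integer $k_0$ such that $L$ is $q$-ample on a general complete intersection of any multidegree with all $k_j\ge k_0$.
\end{theoremalpha}

\noindent For $q=0$ and equal $\omega_j$, condition (a) is the $d$-positivity that governs complex Hessian equations. Numerical criteria for it were recently obtained in \cite{CNX} and \cite{FLZZ}, and a related complete intersection criterion appears in \cite[Proposition 7.8]{Li}. For $q>0$ the condition is not convex.

To see why (a) should imply (b), take $r=1$. Condition (a) says that $\alpha$ is $q$-positive on tangent hyperplanes ``on average''. A little linear algebra produces at each point a unitary frame such that $\alpha$ is $q$-positive on all of its coordinate hyperplanes. By adding to $\alpha$ the Hessian of a rapidly oscillating function, we gain one more positive eigenvalue along the walls of a fine cubical grid aligned with these frames. Because the frames are unitary, the cubes are nearly the Voronoi cells of their centers. Hence the sum of the peak sections of $kA_1$ at the centers can vanish only near the walls, and its zero locus is the required hypersurface.

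The oscillating functions are borrowed from convex integration \cite{Gro}. Sums of peak sections go back to Donaldson \cite{Don}; Ruan \cite{Ruan} analyzed their zeros through exponential sums, and Mohsen \cite{Moh} used Donaldson's method to control the curvature of complete intersections. The use of $L^2$ estimates to make a hypersurface miss a compact set is in the spirit of Duval and Sibony \cite{DS}.

We should be clear about what is not proved. The bound $k_0$ in Theorem \ref{A} depends on $\Sigma$. So on a fixed $X$ the theorem leaves out a thin neighborhood of $\{P=0\}$, and it falls short of exact purity in Burr's sense. The question of \cite{dFKL} for an arbitrary variety is also left open.

Section 1 contains the linear algebra. Theorem \ref{C} is proved in Section 2, and Section 3 deduces Theorem \ref{A} and Corollary \ref{B} and works out an example.

\setcounter{section}{-1}
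\section{Conventions and background}

\begin{nothing}
The ground field is $\C$, and our terminology for divisors is that of \cite{PAG}. All $(1,1)$-forms are real, $dd^c=i\partial\bar\partial$, and $\alpha'<\alpha$ means that $\alpha-\alpha'$ is positive definite. Roots are counted with multiplicity. The words \emph{general} and \emph{very general} refer to the parameter space $\prod|k_jA_j|$. We fix a norm on $N^1(Y)_\R$.
\end{nothing}

\begin{nothing}
For a divisor $L$ on a projective variety $X$ of dimension $d$ one puts
\[ \hh^i(X,L)\ =\ \limsup_{m\to\infty}\frac{h^i(X,mL)}{m^d/d!}. \]
By \cite{Kur1} this extends to a continuous function on $N^1(X)_\R$, positively homogeneous of degree $d$. Thus $c(L)$ is the largest $i$ for which $\hh^i$ does not vanish identically near $L$.
\end{nothing}

\begin{nothing}\label{qample}
A divisor $L$ on a projective scheme $X$ is \emph{$q$-ample} if for each coherent sheaf $\FF$ one has $H^i(X,\FF(mL))=0$ for $i>q$ and $m\gg0$. We use four facts.
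\begin{enumerate}
\item[(i)] A $q$-positive divisor on a smooth projective variety is $q$-ample \cite{AG}, \cite{DPS}. (The converse is false \cite{Ott1}.)
\item[(ii)] The $q$-ample divisors are those whose classes lie in a certain open cone in $N^1(X)_\R$ \cite{DPS}, \cite{Tot}. In particular they satisfy $c(L)\le q$.
\item[(iii)] In a flat projective family whose fibers satisfy $H^0(\OO)=\C$, the fibers on which a given line bundle is $q$-ample form a Zariski open set \cite{Tot}. This applies to complete intersections, where $H^0(\OO_X)=\C$ by the Koszul complex and Kodaira vanishing on $Y$.
\item[(iv)] If $L$ is $q$-ample on each reduced irreducible component of $X$, then it is $q$-ample on $X$. Indeed, every coherent sheaf has a finite filtration whose quotients are sheaves on these components.
\end{enumerate}
\end{nothing}

\begin{nothing}\label{fujita}
We also need a Fujita-type statement (compare \cite{Kur2}). \emph{If $L$ is $q$-ample on $X$ and $\FF$ is coherent, then there is an $N_0$ such that $H^i(X,\FF(NL+M))=0$ for all $i>q$, all $N\ge N_0$ and all nef divisors $M$.}

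To see this, fix a very ample $\OO_X(1)$ and an integer $e\ge1$ for which $\OO_X$ is $e$-regular. By Fujita's theorem \cite[1.4.35]{PAG} there is a $p$ such that all the sheaves $\FF(M)$ are $p$-regular. If $\mathcal G$ is $p$-regular, then $H^0(\mathcal G(p))\otimes\OO_X(-p)\to\mathcal G$ is surjective with $(p+e)$-regular kernel, by \cite[1.8.5]{PAG}. So $\FF(M)$ has a left resolution whose $j$-th term is a sum of copies of $\OO_X(-p-je)$. It suffices to choose $N_0$ to work for these line bundles with $0\le j\le\dim X$.
\end{nothing}

\section{A lemma on hyperbolic polynomials}

In this section all forms live on a complex vector space $V$ of dimension $n$. We identify $(n,n)$-forms with numbers by means of a positive volume form.

Let $\Theta$ be a product of $n-e$ forms of type $(1,1)$. We require them to be positive definite, except that one of them may be merely semipositive and nonzero. Put
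\[ P_\Theta(\alpha)\ =\ \alpha^e\wedge\Theta . \]
For $h>0$ we have $P_\Theta(h)>0$, and \emph{all $e$ roots of $P_\Theta(\alpha+th)$ are real}. For positive definite factors this is a theorem of G\aa rding \cite{Gar}, and the remaining case follows by passing to a limit. The roots depend continuously on all the data.

Call $\alpha$ \emph{nondegenerate} for $\Theta$ if $P_\Theta(\alpha)\ne0$, and in that case let $\ind_\Theta(\alpha)$ be the number of positive roots. It does not depend on $h$, since no root can cross $0$ as $h$ varies. Factoring the polynomial shows that
\begin{equation}\label{sign}
P_\Theta(\alpha)\ \text{ has sign }\ (-1)^{\ind_\Theta(\alpha)}.
\end{equation}
If $\alpha'<\alpha$ are both nondegenerate, then the choice $h=\alpha-\alpha'$ gives $\ind_\Theta(\alpha)\le\ind_\Theta(\alpha')$.

Let $\Gamma_q(\Theta)$ be the set of $\alpha$ such that $P_\Theta(\alpha+th)$ has at most $q$ roots in $[0,\infty)$. (These cones are the open \emph{branches} of $P_\Theta$; see \cite{HL}.) Thus $\alpha\in\Gamma_q(\Theta)$ if and only if $\ind_\Theta(\alpha-\eps h)\le q$ for all small $\eps>0$. By the preceding paragraph, this holds if and only if some nondegenerate $\alpha'<\alpha$ has index at most $q$. It follows that $\Gamma_q(\Theta)$ does not depend on $h$, and that it is stable under adding semipositive forms. Moreover, the condition $\alpha\in\Gamma_q(\Theta)$ is open in $\alpha$ and the factors of $\Theta$ jointly.

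Two special cases matter. For the empty product, $\Gamma_q(1)$ consists of the forms with at least $n-q$ positive eigenvalues. If $\Theta=i\ell\wedge\bar\ell\wedge\Omega$ with $0\neq\ell\in V^*$, and $T=\ker\ell$, then $P_\Theta(\alpha)$ is a fixed positive multiple of $(\alpha|_T)^e\wedge\Omega|_T$. Hence
\begin{equation}\label{restr}
\alpha\in\Gamma_q(i\ell\wedge\bar\ell\wedge\Omega)\quad\Longleftrightarrow\quad\alpha|_T\in\Gamma_q(\Omega|_T).
\end{equation}

\begin{lem}\label{linear}
Let $\Omega$ be a product of $n-d-1$ positive definite $(1,1)$-forms.
\begin{enumerate}
\item[(i)] For every nonzero $\gamma\ge0$ one has $\Gamma_q(\Omega)\subseteq\Gamma_q(\gamma\wedge\Omega)$.
\item[(ii)] If $\gamma=i\ell\wedge\bar\ell\neq0$ and $\alpha\in\Gamma_q(\gamma\wedge\Omega)$, then $\alpha+\Lambda\gamma\in\Gamma_q(\Omega)$ for $\Lambda\gg0$.
\item[(iii)] If $\omega>0$ and $\alpha\in\Gamma_q(\omega\wedge\Omega)$, then $V^*$ has a basis $\ell_1,\dots,\ell_n$ such that
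\[ \omega=\sum_j i\ell_j\wedge\bar\ell_j\qquad\text{and}\qquad\alpha\in\Gamma_q(i\ell_j\wedge\bar\ell_j\wedge\Omega)\ \text{ for every } j. \]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma\ge0$ be nonzero, and let $\beta$ be nondegenerate for both $\Omega$ and $\gamma\wedge\Omega$. We claim that
\begin{equation}\label{rolle}
\ind_\Omega(\beta)-1\ \le\ \ind_{\gamma\wedge\Omega}(\beta)\ \le\ \ind_\Omega(\beta).
\end{equation}
If $\gamma>0$, then $(d+1)P_{\gamma\wedge\Omega}(\beta+t\gamma)$ is the derivative of $P_\Omega(\beta+t\gamma)$, and the claim is Rolle's theorem. In general, replace $\gamma$ by a nearby positive form, which does not change the middle term.

In each of the three statements we put $\beta=\alpha-\eps h$ with $\eps>0$ small, so that $\beta$ is nondegenerate for the products named in the hypothesis and for $\Omega$. Then (i) is the second inequality in \eqref{rolle}.

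In (ii) we have $\gamma\wedge\gamma=0$. So adding $\Lambda\gamma$ to $\beta$ changes neither $P_{\gamma\wedge\Omega}$ nor $\ind_{\gamma\wedge\Omega}$, while
\[ P_\Omega(\beta+\Lambda\gamma)\ =\ P_\Omega(\beta)+(d+1)\Lambda\,P_{\gamma\wedge\Omega}(\beta). \]
For $\Lambda\gg0$ the two indices of $\beta+\Lambda\gamma$ therefore have the same parity, by \eqref{sign}. By \eqref{rolle} they are equal, so $\ind_\Omega(\beta+\Lambda\gamma)\le q$.

For (iii), consider the Hermitian form $G(\ell)=\beta^d\wedge i\ell\wedge\bar\ell\wedge\Omega$ on $V^*$. Choose a basis $e_1,\dots,e_n$ that diagonalizes $G$ and satisfies $\omega=\sum ie_m\wedge\bar e_m$. With $\zeta$ a primitive $n$-th root of unity, set
\[ \ell_j\ =\ n^{-1/2}\sum_m\zeta^{jm}e_m . \]
This change of basis is unitary, and
\[ G(\ell_j)\ =\ \tfrac1n\sum_m G(e_m)\ =\ \tfrac1n P_{\omega\wedge\Omega}(\beta)\ \neq\ 0. \]
So the indices of $\beta$ for $i\ell_j\wedge\bar\ell_j\wedge\Omega$ and for $\omega\wedge\Omega$ have the same parity. By \eqref{rolle} they differ by at most one, so they are equal.
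\end{proof}

\section{A characterization of partially positive restrictions}

This section proves Theorem \ref{C}. For forms on a manifold, membership in $\Gamma_q$ is understood pointwise, so condition (a) reads $\alpha\in\Gamma_q(\omega_1\wedge\dots\wedge\omega_r)$. In this form it makes sense for $r=0$, where it says that $\xi$ is $q$-positive. We will show that (a) passes down to a suitable hypersurface, and up from any smooth one.

We write $n=\dim Y$, $A=A_1$ and $\Omega=\omega_2\wedge\dots\wedge\omega_r$. The main step is the following.

\begin{prop}\label{down}
Suppose that $\alpha\in\Gamma_q(\omega_1\wedge\Omega)$ on $Y$. Then there are a smooth function $u$ on $Y$ and, for every $k\gg0$, a smooth divisor $X\in|kA|$ such that
\[ \alpha+dd^cu\in\Gamma_q(\Omega)\quad\text{at every point of }X. \]
In particular $(\alpha+dd^cu)|_X\in\Gamma_q(\Omega|_X)$.
\end{prop}

\begin{proof}
The last assertion follows from the first by Lemma \ref{linear}(i) and \eqref{restr}. Put $\omega=2\pi\omega_1$, and give $\OO_Y(A)$ a Hermitian metric such that $\omega=-dd^c\log|e|^2$ for local holomorphic frames $e$. We call coordinates $w$ \emph{unitary at $x$} if $\omega=\sum i\,dw_j\wedge d\bar w_j$ at $x$. Distances are measured in the Riemannian metric that then equals $\sum|dw_j|^2$ at $x$.

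\smallskip\noindent\emph{Step 1: Adapted coordinates.}
Let $y\in Y$. By Lemma \ref{linear}(iii) and (ii), there are holomorphic coordinates $z$, unitary at $y$, and a number $\Lambda>0$ such that $\alpha+\Lambda\,i\,dz_j\wedge d\bar z_j\in\Gamma_q(\Omega)$ at $y$ for all $j$. By openness, there are an $\eps>0$ and a neighborhood $W'$ of $y$ on which
\begin{equation}\label{adapted}
\alpha-2\eps\omega+\Lambda\,i\,dw_j\wedge d\bar w_j\in\Gamma_q(\Omega)\ \text{ for all }j,\qquad \sum_j i\,dw_j\wedge d\bar w_j\le2\omega,
\end{equation}
whenever $w=Bz$ with $B$ in a fixed small neighborhood of the identity matrix. We call these coordinates $w$ \emph{adapted}. After shrinking $W'$, we can find for each $x\in W'$ adapted coordinates that are unitary at $x$.

Cover $Y$ by open sets $W_a\Subset W'_a$ ($1\le a\le M$), where the $W'_a$ are such neighborhoods, with coordinates $z^a$. Since \eqref{adapted} persists when $\eps$ decreases or $\Lambda$ increases, we may use the same $\eps$ and $\Lambda$ for all $a$.

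\smallskip\noindent\emph{Step 2: Corrugations.}
For small enough $\eta\in(0,\frac14)$ there is a smooth function $\chi$ on $\R$, of period $1$, with
\[ \chi''\ge-\frac{\eps}{2M}\ \text{ everywhere},\qquad\chi''\ge4\Lambda\ \text{ on }[-\eta,\eta]. \]
(Choose $\chi''$ first, with mean zero.) We fix $\eta$ and $\chi$ from now on.

Let $w$ be adapted coordinates, let $0\le\theta\le1$ be a smooth function with compact support in their domain, and let $\mu>0$. The associated \emph{corrugation of mesh $\mu$} is
\[ v\ =\ \theta\,\mu^2\sum_j\Big(\chi\big(\re w_j/\mu\big)+\chi\big(\im w_j/\mu\big)\Big). \]
For fixed $w$ and $\theta$ we have, as $\mu\to0$,
\[ dd^cv\ =\ \frac\theta4\sum_j\Big(\chi''\big(\re w_j/\mu\big)+\chi''\big(\im w_j/\mu\big)\Big)\,i\,dw_j\wedge d\bar w_j\ +\ O(\mu). \]
The points at which all the numbers $\re w_j/\mu$ and $\im w_j/\mu$ have distance at least $\eta$ from $\Z$ form disjoint closed cubes, which we call the \emph{$\mu$-cubes} of $w$. For small $\mu$ the formula gives
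\begin{equation}\label{small}
dd^cv\ \ge\ -\frac\eps M\,\omega\quad\text{on }Y .
\end{equation}
At a point where $\theta=1$ and which lies in no $\mu$-cube, it gives the stronger bound
\begin{equation}\label{wall}
dd^cv\ \ge\ -\frac\eps M\,\omega+\Lambda\,i\,dw_j\wedge d\bar w_j\quad\text{for some }j .
\end{equation}

\smallskip\noindent\emph{Step 3: The function $u$.}
We corrugate twice. The first time serves only to cut $Y$ into small pieces.

Let $u'$ be the sum over $a$ of corrugations of small mesh $\delta$ in the coordinates $z^a$, with cutoffs equal to $1$ on $W_a$. Let $K$ be the set of points $y$ that lie in a $\delta$-cube of $z^a$ for every $a$ with $y\in W_a$. Its complement is open, so $K$ is compact. By \eqref{adapted}, \eqref{small} and \eqref{wall},
\begin{equation}\label{first}
dd^cu'\ge-\eps\omega\ \text{ on }Y,\qquad\alpha+dd^cu'-\eps\omega\in\Gamma_q(\Omega)\ \text{ on }Y\setminus K .
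\end{equation}

Take $\delta$ small compared with a Lebesgue number of the cover $(W_a)$. Then each $y\in K$ lies in a $\delta$-cube $Q$ of some $z^a$ such that the concentric open cube $\widetilde Q$ of side $\delta$ is contained in $W_a$. Since $K\cap Q=K\cap\widetilde Q$, this set is open and closed in $K$. Finitely many such sets cover $K$. Taking differences, we write $K$ as a finite disjoint union of nonempty compact sets $K_\nu$ of diameter less than $C\delta$, with $C$ independent of $\delta$.

For each $\nu$ choose a point $x_\nu\in K_\nu$, a chart $W_a\ni x_\nu$, and adapted coordinates $w^\nu$ on $W'_a$ that are unitary at $x_\nu$. Choose cutoffs $\theta_\nu$, equal to $1$ on $K_\nu$, with pairwise disjoint supports. Let $u''$ be the sum of the corresponding corrugations of mesh $s$, where $s$ is small and is chosen after $\delta$. The supports being disjoint, $dd^cu''\ge-\eps\omega$.

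Put $u=u'+u''$. Let $Z$ be the union, over all $\nu$, of the $s$-cubes of $w^\nu$ that meet $K_\nu$. Then $Z$ is compact, and
\begin{equation}\label{good}
\alpha+dd^cu\in\Gamma_q(\Omega)\quad\text{on }Y\setminus Z .
\end{equation}
Off $K$ this follows from \eqref{first}. At a point of $K_\nu\setminus Z$, the inequalities \eqref{wall} and \eqref{first} give $\alpha+dd^cu\ge\alpha-2\eps\omega+\Lambda\,i\,dw^\nu_j\wedge d\bar w^\nu_j$ for some $j$, and \eqref{adapted} applies. It remains to find smooth divisors that miss $Z$.

\smallskip\noindent\emph{Step 4: Each cube is dominated by its center.}
By Taylor's formula, there is an $R>0$ such that on each ball $B(p,R)$ the bundle $\OO_Y(A)$ has a holomorphic frame $e_p$ whose weight $\varphi_p=-\log|e_p|^2$ satisfies
\[ \varphi_p(y)=\dist(p,y)^2+O\big(\dist(p,y)^3\big),\qquad\varphi_p(y)\ge\tfrac12\dist(p,y)^2, \]
uniformly in $p$. Consequently, for $p,y\in B(x_\nu,2C\delta)$,
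\begin{equation}\label{euclid}
(1-C'\delta)\,|y-p|^2\ \le\ \varphi_p(y)\ \le\ (1+C'\delta)\,|y-p|^2 .
\end{equation}
Here $|y-p|$ is the Euclidean distance in the coordinates $w^\nu$. The constant $C'$ does not depend on $\delta$ or $\nu$, because the $w^\nu$ arise from finitely many charts by linear changes close to the identity.

Let $S$ be the finite set of centers of the cubes that make up $Z$. We claim that for small $\delta$, and then small $s$, every point $y$ in the cube with center $p\in S$ satisfies
\begin{equation}\label{voronoi}
\varphi_p(y)\le ns^2,\qquad\varphi_p(y)<\varphi_{p'}(y)\ \text{ for all }p'\in S\cap B(y,R),\ p'\ne p .
\end{equation}
For small $s$ the cubes attached to $K_\nu$ lie in $B(x_\nu,2C\delta)$, and $|y-p|^2\le ns^2/2$. This gives the first inequality.

Suppose that $p$ and $p'$ belong to the same $\nu$. In each of the $2n$ real coordinates, $y$ is at least as far from $p'$ as from $p$. In one of them the two distances are at least $(\frac12+\eta)s$ and at most $(\frac12-\eta)s$ respectively. Hence $|y-p'|^2\ge|y-p|^2+2\eta s^2$, and \eqref{euclid} yields
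\[ \varphi_{p'}(y)-\varphi_p(y)\ \ge\ \big(2\eta(1-C'\delta)-nC'\delta\big)s^2 . \]
This is positive for small $\delta$, since $\eta$ was fixed beforehand. If instead $p$ and $p'$ belong to different $\nu$, then $\dist(p',y)$ is bounded below as $s\to0$, while $\varphi_p(y)\le ns^2$. This proves \eqref{voronoi}. We now fix $\delta$ and $s$, requiring also that $8ns^2<R^2$.

\smallskip\noindent\emph{Step 5: The divisor.}
Choose cutoffs $0\le\rho_p\le1$ supported in $B(p,R)$ and equal to $1$ on $B(p,R/2)$. Consider the smooth sections
\[ \tau_k\ =\ \sum_{p\in S}\rho_p\,e_p^{\otimes k} \]
of $\OO_Y(kA)$. By \eqref{voronoi} and compactness, on each cube the term coming from its center is exponentially larger than the others. So for $k\gg0$,
\[ |\tau_k|\ \ge\ \tfrac12e^{-kns^2/2}\quad\text{on }Z . \]
On the other hand $\varphi_p\ge R^2/8$ on the support of $\bar\partial\rho_p$, so $\sup_Y|\bar\partial\tau_k|=O(e^{-kR^2/16})$.

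For $k\gg0$, H\"ormander's $L^2$ estimate \cite[Chapter VIII]{Dem} provides a smooth section $\upsilon_k$ with $\bar\partial\upsilon_k=\bar\partial\tau_k$ and $\|\upsilon_k\|_{L^2}\le\|\bar\partial\tau_k\|_{L^2}$. On a ball of radius $1/k$ the weight of $\OO_Y(kA)$ varies by a bounded amount. The standard interior estimate for $\bar\partial$ on such balls therefore gives
\[ \sup_Y|\upsilon_k|\ =\ O\Big(k^n\|\upsilon_k\|_{L^2}+\sup_Y|\bar\partial\upsilon_k|\Big)\ =\ O\big(k^ne^{-kR^2/16}\big). \]
As $ns^2/2<R^2/16$, the holomorphic section $\tau_k-\upsilon_k$ has no zero on $Z$ for $k\gg0$. The same is true of all nearby sections, and by Bertini's theorem one of them has a smooth zero divisor $X$. In view of \eqref{good}, this proves the proposition.
\end{proof}

The opposite passage is much easier.

\begin{prop}\label{up}
Let $X\in|kA_1|$ be smooth. If condition \textup{(a)} holds on $X$ for the restrictions of $\xi$ and $A_2,\dots,A_r$, then it holds on $Y$ for $\xi$ and $A_1,\dots,A_r$.
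\end{prop}

\begin{proof}
Let $\sigma$ be an equation for $X$, and let $\omega\in c_1(A_1)$ be a K\"ahler form. For a suitable Hermitian metric, a negative multiple $\psi$ of $\log|\sigma|^2$ satisfies $dd^c\psi=\omega$ on $Y\setminus X$. We set $\psi=+\infty$ on $X$. Along $X$, the form $dd^c|\sigma|^2$ is semipositive of rank one with kernel $TX$.

The given K\"ahler forms on $X$ extend to K\"ahler forms $\omega_j\in c_1(A_j)$ on $Y$, for $j\ge2$, by a well-known argument. Take the potential of the given form relative to a K\"ahler form on $Y$, extend it smoothly, and add a large multiple of $|\sigma|^2$ to obtain positivity near $X$. Then take the regularized maximum with $\eps\log|\sigma|^2+C$, where $\eps$ is small and $C$ is large. As before put $\Omega=\omega_2\wedge\dots\wedge\omega_r$.

Extend the given representative of $\xi|_X$ to a form in $\xi$, and add a large multiple of $dd^c|\sigma|^2$. By \eqref{restr}, Lemma \ref{linear}(ii) and compactness, the resulting form $\alpha_0$ lies in $\Gamma_q(\Omega)$ along $X$. Fix $b$ so large that $\alpha_0\in\Gamma_q(\Omega)$ on $\{\psi\ge b\}$, and that $\gamma=i\partial\psi\wedge\bar\partial\psi$ has no zero on the shell $\{b\le\psi\le b+1\}$. Fix $N>0$ with $\alpha_0+N\omega>0$ on $Y$.

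Choose a smooth nondecreasing function $g$ with $g'=N$ on $(-\infty,b]$ and $g'=0$ on $[b+1,\infty)$. Given $\Lambda>0$, choose a smooth positive nondecreasing function $f$ with $f(x)=e^{\Lambda(x-b-2)}$ for $x\le b+1$ and $f(x)=1$ for $x\ge b+2$. Let $F$ be a primitive of $f-1$, and set
\begin{align*}
\alpha&=\alpha_0+dd^cg(\psi)=\alpha_0+g'(\psi)\,\omega+g''(\psi)\,\gamma,\\
\omega_1&=\omega+dd^cF(\psi)=f(\psi)\,\omega+f'(\psi)\,\gamma .
\end{align*}
These forms are smooth on $Y$ and lie in the right classes, and $\omega_1$ is K\"ahler.

We check that $\alpha\in\Gamma_q(\omega_1\wedge\Omega)$. On $\{\psi\le b\}$ the form $\alpha$ is positive. On $\{\psi\ge b+1\}$ it equals $\alpha_0$, and Lemma \ref{linear}(i) applies. On the shell, $\alpha$ agrees on $\ker\partial\psi$ with $\alpha_0+g'(\psi)\omega\in\Gamma_q(\Omega)$. So there $\alpha\in\Gamma_q(\gamma\wedge\Omega)$, by Lemma \ref{linear}(i) and \eqref{restr}. On the shell $\omega_1$ is a positive multiple of $\gamma+\Lambda^{-1}\omega$, and $\alpha$ does not depend on $\Lambda$. By openness and compactness it suffices to take $\Lambda$ large.
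\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Assume (b). A $q$-positive representative of $\xi|_X$ extends to a form in $\xi$, and this form remains $q$-positive on nearby complete intersections. So by Bertini's theorem we may assume that every $D_1\cap\dots\cap D_j$ is smooth. Then (a) follows by applying Proposition \ref{up} $r$ times.

Assume (a). By Proposition \ref{down}, for every $k_1\gg0$ there is a smooth $X_1\in|k_1A_1|$ on which (a) holds for $A_2,\dots,A_r$. Apply the proposition to $X_1$, noting that for $k_2\gg0$ every section of $\OO_{X_1}(k_2A_2)$ extends to $Y$, and continue in this way. We obtain a smooth complete intersection on which $\xi$ is $q$-positive, for every multidegree in which each $k_j$ exceeds a bound depending on $k_1,\dots,k_{j-1}$. This proves (b).

Finally let $\xi=c_1(L)$. Call a multidegree \emph{good} if $L$ is $q$-ample on the general complete intersection of that multidegree. By \ref{qample}(i) and (iii), the multidegrees just described are good. Hence we can choose $a_1,\dots,a_r$ in turn so that all $2^r$ multidegrees with $k_j\in\{a_j,a_j+1\}$ are good. To finish we use reducible equations, as Xie does in \cite{Xie}. Any $k_j\ge a_j^2$ is a sum of terms equal to $a_j$ or $a_j+1$. Let $D_j\in|k_jA_j|$ be a corresponding sum of general members of $|a_jA_j|$ and $|(a_j+1)A_j|$. Every component of $D_1\cap\dots\cap D_r$ is then a general complete intersection of a good multidegree. By \ref{qample}(iv) and (iii), the multidegree $k$ is good. So $k_0=\max a_j^2$ will do.
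\end{proof}

\section{Cohomology of complete intersections in homogeneous varieties}

From now on $Y$ is homogeneous, and $H$ is a fixed very ample divisor on $Y$. By the theorem of Borel and Remmert \cite{BR}, $Y$ is the product of an abelian variety and a flag variety. So a compact connected group acts transitively on $Y$ by automorphisms.

By averaging we represent $\xi\in N^1(Y)_\R$ by an invariant form $\alpha$, and $H,A_1,\dots,A_r$ by invariant K\"ahler forms $h,\omega_1,\dots,\omega_r$. An invariant form of top degree is determined by its integral. Thus, if $dV$ is the invariant volume form of mass one,
\begin{equation}\label{invariant}
(\alpha+th)^d\wedge\omega_1\wedge\dots\wedge\omega_r\ =\ P(\xi+tH)\,dV
\end{equation}
at every point. By Section 1, the roots of $P(\xi+tH)$ are real, and on $\{P\ne0\}$ the index is locally constant and independent of $H$. Also $\ind(-\xi)=d-\ind(\xi)$. Most importantly, a class with $P(\xi)\neq 0$ and index $q<d$ satisfies condition (a) of Theorem \ref{C}.

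\begin{proof}[Proof of Theorem \ref{A}]
We may enlarge $\Sigma$ so that $\Sigma=-\Sigma$. Let $\xi\in\Sigma$ have norm one. Choose a rational class $\xi'$ close to $\xi$, of the same index, such that $\xi-\xi'$ is ample. Choose a compact neighborhood $U$ of $\xi$ on which $P\ne0$, the index is constant, and all differences with $\xi'$ are ample. Finitely many of these neighborhoods $U_a$ cover the unit vectors of $\Sigma$. Let $L_a$ be divisors with classes $e\xi'_a$, for a common integer $e>0$.

By \eqref{invariant} and Theorem \ref{C}, there is a $k_0$ such that each $L_a$ is $\ind(L_a)$-ample on a general complete intersection $X$ with all $k_j\ge k_0$. (For index $d$ there is nothing to prove.) Fix such an $X$, which we take to be smooth.

Let $L$ be a divisor with $L/\|L\|\in U_a$, and put $N=\lfloor\|L\|/e\rfloor$. The class of $L-NL_a$ differs by a bounded amount from
\[ \|L\|\cdot\big(L/\|L\|-\xi'_a\big), \]
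so it is ample once $\|L\|$ is large. Therefore \ref{fujita} gives, for each coherent sheaf $\FF$ on $X$, a constant $C_\FF$ such that
\begin{equation}\label{vanish}
H^i\big(X,\FF(L)\big)=0\quad\text{if } L\in\Sigma,\ \ \|L\|\ge C_\FF\ \text{ and }\ i>\ind(L).
\end{equation}
Apply this to $L$ with $\FF=\OO_X$, and to $-L$ with $\FF=\OO_X(K_X)$. By Serre duality, $H^i(X,\OO_X(L))=0$ for $i\ne\ind(L)$ when $L\in\Sigma$ has large norm. On $\Sigma$ the function $|P(L)|$ is bounded below by a positive multiple of $\|L\|^d$, and Riemann--Roch gives
\[ \chi\big(X,\OO_X(L)\big)\ =\ \kk\,P(L)/d!\ +\ O\big(\|L\|^{d-1}\big). \]
So the remaining group is nonzero for large $\|L\|$. This proves (ii).

Applied to the multiples of any $L\in\Sigma\setminus\{0\}$, the same argument shows that
\begin{equation}\label{value}
\hh^i(X,L)=\kk\,|P(L)|\ \text{ for }i=\ind(L),\qquad\hh^i(X,L)=0\ \text{ otherwise}.
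\end{equation}
Hence $c(L|_X)\ge\ind(L)$, and $L|_X$ is not $q$-ample for $q<\ind(L)$. By \eqref{vanish} it is $\ind(L)$-ample, and then $c(L|_X)\le\ind(L)$ by \ref{qample}(ii). This proves (i).
\end{proof}

To reach the classes near $\{P=0\}$ we need a continuity estimate that is uniform in the multidegree.

\begin{lem}\label{lipschitz}
There is a constant $C$, independent of $k$, such that a very general complete intersection $X$ of multidegree $k$ satisfies
\[ \big|\hh^i(X,\xi+tH)-\hh^i(X,\xi)\big|\ \le\ C\,\kk\,t\qquad\text{for }\|\xi\|\le1,\ \ 0\le t\le1 . \]
\end{lem}

\begin{proof}
Fix finitely many divisors that span $N^1(Y)_\Q$ and include $H$ and the $A_j$. For an integral combination $D$ of them, let $|D|_\infty$ be the largest absolute value of a coefficient. Choose general sections $\sigma_0$ of $\OO_Y(H)$ and $\sigma_j$ of $\OO_Y(A_j)$, and let $W$ be their common zero locus. It is smooth of dimension $d-1$. The usual induction on dimension (as in \cite[1.2.33]{PAG}) gives
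\[ h^j(W,D)\le C_1(1+|D|_\infty)^{d-1}\quad\text{for all } j \text{ and } D. \]

The structure sheaf of the scheme $\{\sigma_0=\sigma_1^{k_1}=\dots=\sigma_r^{k_r}=0\}$ has a filtration whose $\kk$ quotients are the sheaves $\OO_W(-\sum m_jA_j)$ with $0\le m_j<k_j$. This scheme is a flat specialization of $E=X\cap\{\sigma_0=0\}$. So by semicontinuity, for very general $X$,
\[ h^j(E,D)\ \le\ C_1\,\kk\,\big(|D|_\infty+k_1+\dots+k_r\big)^{d-1}\quad\text{for all } j \text{ and } D. \]

Now let $\xi$ and $t$ be rational, and let $m$ be sufficiently divisible. Pass from $m\xi$ to $m(\xi+tH)$ in $mt$ steps, using the sequences
\[ 0\to\OO_X(D-H)\to\OO_X(D)\to\OO_E(D)\to0 . \]
Each step changes $h^i$ by at most $C_2\kk(m+k_1+\dots+k_r)^{d-1}$. Divide by $m^d/d!$ and let $m\to\infty$. The case of real $\xi$ and $t$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
The asserted limit is a continuous function $\phi_i$. By homogeneity it suffices to consider $\|\xi\|\le1$. Fix $0<\eps<1$. For each $\xi$ there is a $t\in[0,\eps]$ at distance at least $\eps/(2d+2)$ from all roots of $P(\xi+tH)$. Then
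\[ |P(\xi+tH)|\ \ge\ P(H)\big(\eps/(2d+2)\big)^d . \]
The classes $\xi+tH$ so obtained thus lie in a compact subset of $\{P\ne0\}$. Choose a cone $\Sigma$ as in Theorem \ref{A} that contains this set in its interior. For $\min k_j\gg0$, formula \eqref{value} and continuity give $\hh^i(X_k,\xi+tH)=\kk\,\phi_i(\xi+tH)$. By Lemma \ref{lipschitz},
\[ \big|\hh^i(X_k,\xi)/\kk-\phi_i(\xi)\big|\ \le\ C\eps+|\phi_i(\xi+tH)-\phi_i(\xi)| . \]
The right side tends to $0$ with $\eps$, uniformly in $\xi$.
\end{proof}

We end with a case in which the index can be written down explicitly.

\begin{eg}
Let $Y=\PP^d\times\PP^d$ and $r=d$, with every $A_j$ of bidegree $(1,1)$. Then
\[ P(x,y)\ =\ \sum_j\binom dj^2x^jy^{d-j}\ =\ (x-y)^d\,\mathsf P_d\Big(\frac{x+y}{x-y}\Big), \]
where $\mathsf P_d$ is the Legendre polynomial. Let $a,b>0$ be integers such that $(a-b)/(a+b)$ is not a zero of $\mathsf P_d$. On a general complete intersection $X$ of large multidegree, high powers of $\OO_X(a,-b)$ have cohomology only in degree
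\[ \#\Big\{\text{zeros of }\mathsf P_d\text{ greater than }\frac{a-b}{a+b}\Big\}. \]
Every degree from $0$ to $d$ occurs, although on $Y$ these bundles have cohomology only in degree $d$.

Take $d=3$ and $L=(3,-2)$. The zeros of $\mathsf P_3$ are $0$ and $\pm\sqrt{3/5}$, so $c(L|_X)=1$. This cannot be detected by the restriction method of \cite{dFKL}. Indeed, an ample class $A=(u,v)$ on $X$ has index $0$, so it lies in the cone spanned by $(1,-\tau)$ and $(-\tau,1)$, where $\tau=4-\sqrt{15}$. On this cone $(L^2\cdot A)_X=-5\kk(3u+v)$ is negative. Hence $L$ is not ample on any ample surface in $X$.
\end{eg}

\begin{rmk}
Some lower bound on the degrees is necessary. For $d=2$ and $k=(1,1)$ in the example, $X$ is the del Pezzo surface of degree six. For small $t>0$ the class $(1,-t)$ has index $0$, but it is negative on the three curves contracted by the first projection. We do not know whether $k_0$ can always be chosen independently of $\Sigma$ when $X$ is very general.
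\end{rmk}

\end{document}
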